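\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\overline{H}}
\newcommand{\ud}{{\underline d}}
\newcommand{\ue}{{\underline e}}
\newcommand{\uf}{{\underline f}}
\newcommand{\eps}{\varepsilon}

\title[$0$-Schur algebras of Kac-Moody groups]{A geometric realisation of
$0$-Schur algebras for Kac-Moody groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen and Su realised the $0$-Schur algebra of type $\mathbb A$ by a generic
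product of orbits of pairs of flags. We extend their theorem to all split
Kac-Moody groups over local fields. We prove that the generic product exists,
and that the algebra it defines is isomorphic to the $0$-Schur algebra once both
are completed. For reductive groups no completion is needed, and the isomorphism
takes an orbit to the sum of the orbits in its closure. This settles a
conjecture of Crawley on affine $0$-Schur algebras. On the way we prove the
conjecture of Muthiah and Pusk\'as on the Kac-Moody affine Hecke algebra at $q=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathbf G$ be a split Kac-Moody group over a non-archimedean local field
whose residue field has $q$ elements, and let $W$ be its Weyl group. Fix a finite
family $D$ of finite standard parabolic subgroups of $W$. Each $\ud\in D$ gives a
parahoric subgroup $P_\ud$ and a set of flags $\cF_\ud=\mathbf G/P_\ud$. The
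orbits $e_A$ of pairs of flags with relative position in the Tits cone form a
basis of a $\Z[q]$-algebra $S_q(D)$, with the convolution product
$$e_Ae_{A'}=\sum_{A''}g_{A,A',A''}\,e_{A''}.$$
If $\mathbf G=\mathrm{GL}_r$ and $D$ is the family of Young subgroups indexed by
the decompositions of $r$ into $n$ parts, then $S_q(D)$ is the affine $q$-Schur
algebra. It contains the algebra $S_q(n,r)$ of Beilinson, Lusztig and MacPherson
\cite{BLM}.

Jensen and Su \cite{JS} kept only the open orbit in each product of $S_q(n,r)$.
By comparing presentations, they proved that the resulting algebra $G(n,r)$ is
isomorphic to the specialisation $S_0(n,r)$. Crawley \cite{Cr} constructed the
analogue of $G(n,r)$ for affine flags and conjectured the corresponding
isomorphism for $r<n$. When $W$ is infinite, the Iwahori double cosets are
indexed by a monoid $\cW$ which is not a Coxeter group, and it was not clear that
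a generic product exists at all.

Our aim is to prove the theorem of Jensen and Su for every $\mathbf G$. Each orbit
has a dimension $\dim e_A$, which is a regularised dimension when $W$ is infinite
(Section \ref{generic}). A hat denotes the completion in which infinite sums of
orbits are allowed, provided that their dimensions and their dominant coweights
are bounded above (Section \ref{completions}).

\begin{maintheorem}\label{Main}
Let $\mathbf G$ and $D$ be arbitrary.
\begin{itemize}
\item[i)] For composable orbits $e_A$ and $e_{A'}$ we have
$$\deg g_{A,A',A''}+\dim e_{A''}\leq \dim e_A+\dim e_{A'},$$
with equality for exactly one $A''$. The product $e_A\star e_{A'}=e_{A''}$ defines
an associative $\Z$-algebra $G(D)$.
\item[ii)] There is an isomorphism of $\Z$-algebras
$\psi:\widehat G(D)\rightarrow\widehat S_0(D)$ such that $\psi(e_A)-e_A$ involves
only orbits of smaller dimension.
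\item[iii)] If $W$ is finite, or if the orbits come from the flag varieties of
$\mathbf G$ over the residue field, then $e_A\star e_{A'}$ is the open orbit in
the product and
$$\psi(e_A)=\sum_{e_{A'}\subseteq\overline{e_A}}e_{A'}.$$
If $W$ is finite, the completions equal $G(D)$ and $S_0(D)$.
\end{itemize}
\end{maintheorem}

For $\mathrm{GL}_r$ this recovers the isomorphism of \cite{JS}, with a closed
formula, and proves Crawley's conjecture for all $n$ and $r$. For infinite $W$ the
completion is necessary, in the sense of Proposition \ref{necessary}. Part i) rests
on the following result on the double coset basis $T_x$ and the length function
$\ell$ of the Iwahori-Hecke algebra of $\mathbf G$.

\begin{maintheorem}\label{Demazure}
For all $x,y\in\cW$ there is a unique $x\star y\in\cW$ such that
$$T_xT_y\equiv(-1)^{\ell(x)+\ell(y)-\ell(x\star y)}\,T_{x\star y}\pmod q.$$
The product $\star$ is associative.
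\end{maintheorem}

Theorem \ref{Demazure} was conjectured by Muthiah and Pusk\'as
\cite[Conjecture 7.3]{MP}, who checked examples for $\widehat{\mathrm{SL}}_2$.
Dean \cite{De} studied this type using the quantum Bruhat graph. Our proof uses
the trivial character constructed in \cite{MP}.

For Coxeter groups, the product of double cosets in Theorem \ref{Main} is the
singular Coxeter monoid of Elias and Ko \cite{EK}, and its geometry for finite and
affine flag varieties is studied by de Cataldo, Haines and Li \cite{CHL}. In that
case $\psi$ comes from the classical automorphism $T_s\mapsto-1-T_s$ of the
$0$-Hecke algebra, see for example \cite{St}. The main work below is to construct
a substitute for this automorphism on the Hecke algebra of $\cW$. The closest
earlier result is the bar operation of Davis, Losev and Morton-Ferguson \cite{DLM}.
It is defined in symmetrisable type, on a completion of the ideal spanned by the
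strictly Tits weights, by moving elements across a vector in a $K$-theoretic
bimodule. We use the same mechanism with a coinduced module, and we have not
compared the two maps. What we need in addition is a degree bound, valid on the
whole Tits cone, which allows us to set $q=0$. For infinite $W$ we do not describe
$\star$ or $\psi$ in terms of the Bruhat order on $\cW$.

Section \ref{setup} recalls the Hecke algebra and defines $S_q(D)$. In Section
\ref{generic} we prove Theorem \ref{Demazure} and construct $G(D)$. Section
\ref{completions} deals with completions, and Section \ref{iota} with the
substitute for the automorphism. We finish the proof of Theorem \ref{Main} in
Section \ref{real}.

\section{Hecke algebras and $q$-Schur algebras}\label{setup}

This section collects the known facts that we use, in the conventions of
\cite[Section 2]{MP}, and then defines the $q$-Schur algebra.

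The group $\mathbf G$ is given by a generalised Cartan matrix, not necessarily
symmetrisable, and a lattice $Y$ with linearly independent simple coroots
$\alpha_s^\vee\in Y$ and linearly independent simple roots $\alpha_s\in Y^*$. Here
$s$ runs over the finitely many simple reflections of $W$. Write $\mu\leq\lambda$
if $\lambda-\mu$ is a sum of simple coroots. Let $Y^+$ be the monoid of
$W$-conjugates of dominant elements of $Y$. Choose an additive map
$\rho:Y\rightarrow\mathbb Q$ with $\rho(\alpha_s^\vee)=1$ for all $s$, taking the
half sum of the positive roots if $W$ is finite, and put $|\mu|=2\rho(\mu)$.

For dominant $\lambda$, let $W_\lambda$ be its stabiliser, let $W^\lambda$ be the
set of shortest representatives of $W/W_\lambda$, and let
$$Y_\lambda=\{\mu\in Y\mid w\mu\leq\lambda\mbox{ for all }w\in W\}.$$
The set $Y_\lambda$ is a $W$-stable subset of $Y^+$ containing all dominant
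$\lambda'\leq\lambda$. It meets each line $\mu+\Z\alpha_s^\vee$ in a finite string
without gaps, and $Y_\lambda+Y_{\lambda'}\subseteq Y_{\lambda+\lambda'}$.

Let $\cW=Y^+\rtimes W$, and write $\pi^\mu$ for the translation by $\mu$. Every
$x\in\cW$ has a unique expression
$$x=u\pi^\lambda w,\qquad \lambda\mbox{ dominant},\ u\in W^\lambda,\ w\in W.$$
We write $u_x$ and $\lambda_x$ for $u$ and $\lambda$, and put
$$\ell(x)=|\lambda|-\ell(u)+\ell(w),\qquad \eps(x)=(-1)^{\ell(u)+\ell(w)}.$$

Let $R=\Z[\xi]$, and let $\cH_W$ be the Hecke algebra of $W$ over $R$, with basis
$H_w$ and quadratic relations $H_s^2=\xi H_s+1$. The elements
$\bH_w=H_{w^{-1}}^{-1}$ form a second basis, with $\bH_s=H_s-\xi$. They multiply as
the $H_w$ do, with $-\xi$ in place of $\xi$. In particular,
\begin{equation}\label{trace}
\mbox{the coefficient of $\bH_1$ in $\bH_v\bH_{w^{-1}}$ is }\delta_{v,w}.
\end{equation}
Let $R[Y^+]$ be the monoid algebra, with basis $\Theta^\mu$, and put
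$\partial_sp=(p-s(p))/(1-\Theta^{-\alpha_s^\vee})$ for $p\in R[Y^+]$. The algebra
$\cH$ is generated by $\cH_W$ and $R[Y^+]$, subject to either of the equivalent
relations
\begin{equation}\label{Bernstein}
H_s\,p=s(p)H_s+\xi\,\partial_sp,\qquad p\,H_s=H_s\,s(p)+\xi\,\partial_sp.
\end{equation}
Both $\{\bH_v\Theta^\mu\}$ and $\{\Theta^\mu H_v\}$ are $R$-bases of $\cH$
\cite[Section 6]{BGR}. We call $\mu$ the weight of these basis elements. By
(\ref{Bernstein}), there is an anti-automorphism $\flat$ of $\cH$ fixing all $H_s$
and $\Theta^\mu$. The weights of $\Theta^\mu H_s$ in the first basis lie on the
segment from $\mu$ to $s\mu$, and
\begin{equation}\label{string}
\Theta^\mu H_s=H_s\Theta^{s\mu}-\xi(\Theta^{\mu+\alpha_s^\vee}+\cdots+\Theta^{s\mu})
\qquad\mbox{if }\alpha_s(\mu)<0.
\end{equation}
For $x=u\pi^\lambda w$, put
$$H_x=\bH_u\Theta^\lambda H_w,\qquad T_x=q^{\ell(x)/2}H_x,$$
where for $T_x$ we adjoin roots of $q$ and substitute $\xi=q^{1/2}-q^{-1/2}$.

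The next theorem is due to Braverman, Kazhdan and Patnaik \cite{BKP}, Bardy-Panse,
Gaussent and Rousseau \cite{BGR}, and Muthiah \cite{Mu}. For i) see
\cite[6.7]{BGR} and \cite[Theorem 3.22]{Mu}, and for all of it in the present
conventions see \cite[Sections 1 and 2]{MP}. Let $B$ be the Iwahori subgroup.

\begin{theorem}\label{known}
\begin{itemize}
\item[i)] The $T_x$ are linearly independent, and $T_xT_y=\sum_zc_{xy}^zT_z$ is a
finite sum with $c_{xy}^z\in\Z[q]$.
\item[ii)] At the order of the residue field, the $c_{xy}^z$ are the structure
constants for the convolution of the double cosets $BxB$. In particular, they are
non-negative at every prime power.
\item[iii)] We have $\ell(sx)=\ell(x)\pm1$, and $T_sT_x=T_{sx}$ if the sign is $+$.
The same holds for multiplication on the right.
\end{itemize}
\end{theorem}

We need that the $H_x$ are a basis already over $R$. The proof is the algorithm of
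\cite{BKP}. Let $\cH_{\leq\lambda}$ be the $R$-span of the $\bH_v\Theta^\mu$ with
$\mu\in Y_\lambda$. By (\ref{Bernstein}), it is an $\cH_W$-bimodule, it is also the
span of the $\Theta^\mu H_v$ with $\mu\in Y_\lambda$, and
$\cH_{\leq\lambda}\cH_{\leq\lambda'}\subseteq\cH_{\leq\lambda+\lambda'}$.

\begin{lemma}\label{basis}
The $H_x$ with $\lambda_x\leq\lambda$ form an $R$-basis of $\cH_{\leq\lambda}$.
\end{lemma}
\begin{proof}
Let $V\subseteq\cH_{\leq\lambda}$ be their span. For dominant $\lambda'$, the
element $\Theta^{\lambda'}$ commutes with $\cH_{W_{\lambda'}}$, and so $V$ is the
sum of the bimodules $\cH_W\Theta^{\lambda'}\cH_W$ with $\lambda'\leq\lambda$
dominant. It suffices to show that $\Theta^\mu\in V$ for $\mu\in Y_\lambda$. This is
clear for dominant $\mu$. Otherwise it follows from (\ref{string}) by induction on
$|\lambda-\mu|$, since $H_s$ is invertible.
\end{proof}

For $\ud\in D$, let $W_\ud$ be the corresponding subgroup, $w_\ud$ its longest
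element, and $[\ud]=\sum_{w\in W_\ud}q^{\ell(w)}$. A double coset of type
$(\ud,\ue)$ is an element $A$ of $W_\ud\backslash\cW/W_\ue$, and we regard the type
as part of $A$. Put $T_A=\sum_{x\in A}T_x$.

If $\ell(sx)>\ell(x)$, then
$$T_s(aT_x+bT_{sx})=qb\,T_x+(a+(q-1)b)\,T_{sx}.$$
So a sum $h$ of multiples of the $T_x$ has constant coefficients on the double
cosets of type $(\ud,\ue)$ if and only if
\begin{equation}\label{invariant}
T_sh=qh=hT_{s'}\quad\mbox{for all simple }s\in W_\ud,\ s'\in W_\ue.
\end{equation}
This is also true at $q=0$, and for infinite sums.

\begin{lemma}\label{schur}
For $A$ of type $(\ud,\ue)$ and $A'$ of type $(\ue,\uf)$, we have
$$T_AT_{A'}=[\ue]\sum_{A''}g_{A,A',A''}T_{A''}$$
with $A''$ of type $(\ud,\uf)$ and $g_{A,A',A''}\in\Z[q]$.
\end{lemma}
\begin{proof}
The product satisfies (\ref{invariant}), and so it is a combination of the
$T_{A''}$. We have $T_A=h\sum_{w\in W_\ue}T_w$, where $h$ is the sum of the $T_x$
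with $x\in A$ shortest in $xW_\ue$. Hence $T_AT_{A'}=[\ue]\,hT_{A'}$ by
(\ref{invariant}).
\end{proof}

The algebra $S_q(D)$ has $\Z[q]$-basis $e_A$ and structure constants
$g_{A,A',A''}$, with $e_Ae_{A'}=0$ if the types do not compose. We write $k_\ud$
for the idempotent given by the double coset $W_\ud$ of type $(\ud,\ud)$.
Geometrically, $P_\ud=BW_\ud B$, and $e_A$ is the orbit of all pairs
$(gP_\ud,g'P_\ue)$ with $g^{-1}g'\in BAB$. Since $B$ has index $[\ue]$ in $P_\ue$,
the number $g_{A,A',A''}$ counts the flags $f$ with $(f_1,f)\in e_A$ and
$(f,f_2)\in e_{A'}$, for a fixed $(f_1,f_2)\in e_{A''}$. The algebras
$k_\ud S_q(D)k_\ud$ are the parahoric Hecke algebras of Abdellatif and H\'ebert
\cite{AH}. The $e_A$ with $A\subseteq W$ span the $q$-Schur algebra of the flag
varieties over the residue field.

\section{The generic product}\label{generic}

Here we prove Theorem \ref{Demazure} and part i) of Theorem \ref{Main}. The point
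is that the constant term of a structure constant is determined by its growth as
$q\rightarrow\infty$.

By Lemma \ref{basis}, we have
$$H_xH_y=\sum_zb_{xy}^zH_z\quad\mbox{with }b_{xy}^z\in R,$$
and $\lambda_z\leq\lambda_x+\lambda_y$ whenever $b_{xy}^z\neq0$. For such $z$, the
number $n=\ell(x)+\ell(y)-\ell(z)$ is an integer with
$(-1)^n=\eps(x)\eps(y)\eps(z)$. Let $a_{xy}^z$ be the coefficient of $\xi^n$ in
$b_{xy}^z$, and let $a_{xy}^z=0$ for all other $z$.

\begin{lemma}\label{symmetry}
The polynomials $b_{xy}^z$ and $c_{xy}^z$ have degree at most $n$. In $c_{xy}^z$,
the coefficient of $q^n$ is $a_{xy}^z$ and the constant term is $(-1)^na_{xy}^z$.
Moreover, $a_{xy}^z\geq0$.
\end{lemma}
\begin{proof}
With $t=q^{1/2}$, we have $c_{xy}^z=t^n\,b_{xy}^z(t-t^{-1})$. Let $b\xi^k$ be the
leading term of $b_{xy}^z$. Then the highest term of $c_{xy}^z$ is $bt^{n+k}$ and
the lowest is $(-1)^kbt^{n-k}$. Since $c_{xy}^z\in\Z[q]$, we have $k\leq n$. Since
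$c_{xy}^z$ is non-negative at all prime powers, we have $b>0$. Now $a_{xy}^z=b$ if
$k=n$ and $a_{xy}^z=0$ if $k<n$, and the claims hold in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Demazure}]
Let $t>1$ be real. The assignment
$$\xi\mapsto t-t^{-1},\qquad H_s\mapsto t,\qquad \Theta^\mu\mapsto t^{|\mu|}$$
respects the defining relations of $\cH$ and sends $H_x$ to $t^{\ell(x)}$. This is
the trivial character of \cite[Section 3]{MP}. Applying it to $H_xH_y$ gives the
finite sum
$$\sum_zb_{xy}^z(t-t^{-1})\,t^{\ell(z)-\ell(x)-\ell(y)}=1.$$
Letting $t\rightarrow\infty$ and using Lemma \ref{symmetry}, we get
$\sum_za_{xy}^z=1$. The $a_{xy}^z$ are non-negative integers. So one of them equals
$1$, say for $z=x\star y$, and the others vanish. The congruence now follows from
Lemma \ref{symmetry}. It says that at $q=0$
\begin{equation}\label{signed}
\eps(x)T_x\cdot\eps(y)T_y=\eps(x\star y)T_{x\star y},
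\end{equation}
and so $\star$ is associative.
\end{proof}

By Theorem \ref{known} iii), $s\star x$ is the longer of $x$ and $sx$, and
similarly for $x\star s$.

\begin{lemma}\label{longest}
A double coset $A$ of type $(\ud,\ue)$ has a unique longest element $A^+$. It is
the only $z\in A$ with $s\star z=z=z\star s'$ for all simple $s\in W_\ud$ and
$s'\in W_\ue$.
\end{lemma}
\begin{proof}
For simple $s\in W_\ud$ we have $w_\ud\star s=w_\ud=s\star w_\ud$ and
$s\star x=s\star(sx)$, and similarly on the right. Hence
$A^+=w_\ud\star x\star w_\ue$ is independent of $x\in A$ and has the stated
property. Any $z\in A$ with this property equals $w_\ud\star z\star w_\ue=A^+$.
Finally, $A^+$ is reached from any $x\in A$ by $\star$-multiplications with simple
reflections. Each of them stays in $A$, and either does nothing or increases the
length.
\end{proof}

For $A$ of type $(\ud,\ue)$, we define $\dim e_A=\ell(A^+)-\ell(w_\ue)$.

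\begin{proposition}\label{product}
Let $A$ and $A'$ have types $(\ud,\ue)$ and $(\ue,\uf)$. Then
$$\deg g_{A,A',A''}\leq\dim e_A+\dim e_{A'}-\dim e_{A''}.$$
Equality holds for exactly one $A''$, which is given by $A''^+=A^+\star A'^+$.
\end{proposition}
\begin{proof}
By Lemma \ref{schur},
$$[\ue]\,g_{A,A',A''}=\sum_{x\in A,\ y\in A'}c_{xy}^{A''^+}.$$
Let $N=\ell(A^+)+\ell(A'^+)-\ell(A''^+)$. By Lemmas \ref{symmetry} and
\ref{longest}, the sum has degree at most $N$, and only $(x,y)=(A^+,A'^+)$ can
contribute to the coefficient of $q^N$. This coefficient is $1$ if
$A''^+=A^+\star A'^+$, and $0$ otherwise. By Lemma \ref{longest} and associativity,
$A^+\star A'^+$ is the longest element of its double coset. The result follows,
since $[\ue]$ has degree $\ell(w_\ue)$ and
$N-\ell(w_\ue)=\dim e_A+\dim e_{A'}-\dim e_{A''}$.
\end{proof}

We put $e_A\star e_{A'}=e_{A''}$ for this $A''$, and $e_A\star e_{A'}=0$ if the types
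do not compose. By Theorem \ref{Demazure}, the free $\Z$-module $G(D)$ on the $e_A$
is then an associative algebra. This proves Theorem \ref{Main} i). The next lemma
shows that $\star$ extends the product of \cite{JS}.

\begin{lemma}\label{open}
If $W$ is finite, or if $A,A'\subseteq W$, then $e_A\star e_{A'}$ is the open orbit
among the orbits occurring in $e_Ae_{A'}$.
\end{lemma}
\begin{proof}
In these cases we work in affine flag varieties, respectively Kac-Moody flag
varieties, over the algebraic closure of the residue field. Fix a flag $f_1$. The
flags $f$ with $(f_1,f)\in e_A$ form an irreducible variety of dimension $\dim e_A$.
Hence
$$Z=\{(f,f_2)\mid(f_1,f)\in e_A,\ (f,f_2)\in e_{A'}\}$$
is irreducible of dimension $\dim e_A+\dim e_{A'}$. Counting points shows that the
part of $Z$ where $(f_1,f_2)\in e_{A''}$ has dimension
$\dim e_{A''}+\deg g_{A,A',A''}$. So this part is dense exactly when
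$e_{A''}=e_A\star e_{A'}$, and this orbit is then dense in the image of $Z$.
\end{proof}

\section{Completions}\label{completions}

We now introduce infinite sums of the $H_x$, and give a criterion for a formal
series in the basis $\bH_v\Theta^\mu$ to be such a sum.

\subsection{Degree estimates}

We use three degrees on $\cH$, one for each of its bases:
\begin{align*}
L(\xi^kH_x)&=k+\ell(x),\\
L_-(\xi^k\bH_v\Theta^\mu)&=k+|\mu|-\ell(v),\\
L_+(\xi^k\Theta^\mu H_v)&=k+|\mu|+\ell(v).
\end{align*}
The degree of a sum is the largest degree of a term. Lemma \ref{symmetry} says that
$L(hh')\leq L(h)+L(h')$.

\begin{lemma}\label{degrees}
For $h\in\cH$, we have $L_-(H_xh)\leq\ell(x)+L_-(h)$ and
$L_+(hH_x)\leq L_+(h)+\ell(x)$.
\end{lemma}
\begin{proof}
Choose a dominant $\nu$ such that $\mu+\nu$ is regular dominant for each of the
finitely many weights $\mu$ involved. Then
$\bH_v\Theta^\mu\Theta^\nu=H_{v\pi^{\mu+\nu}}$ and
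$\Theta^\nu\Theta^\mu H_v=H_{\pi^{\mu+\nu}v}$. Therefore
$L(h'\Theta^\nu)=L_-(h')+|\nu|$ for $h'=h$ and $h'=H_xh$, and
$L(\Theta^\nu h')=L_+(h')+|\nu|$ for $h'=h$ and $h'=hH_x$. Both inequalities now
follow from the one for $L$.
\end{proof}

In particular, for $\lambda$ dominant and $u\in W^\lambda$,
\begin{equation}\label{key}
L_+(\bH_u\Theta^\lambda)\leq|\lambda|-\ell(u).
\end{equation}
We call the coefficient of $\bH_v\Theta^\mu$ the $(v,\mu)$-coefficient.

\begin{lemma}\label{coefficients}
Let $\lambda$ be dominant, $u\in W^\lambda$ and $h\in\cH_W$.
\begin{itemize}
\item[i)] If the $(v,\mu)$-coefficient of $\bH_u\Theta^\lambda h$ is non-zero, then
\begin{equation}\label{finite}
\mu\leq\lambda\quad\mbox{and}\quad\ell(u)\leq\ell(v)+|\lambda-\mu|.
\end{equation}
\item[ii)] For $v\in W^\lambda$, the $(v,\lambda)$-coefficient of
$\bH_u\Theta^\lambda h$ is $\delta_{u,v}$ times the coefficient of $\bH_1$ in $h$.
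\end{itemize}
\end{lemma}
\begin{proof}
Let $u'\in W^\lambda$. Applying $\flat$ to (\ref{key}), we see that
$\Theta^\lambda\bH_{u'^{-1}}$ is a combination of elements $H_{v'}\Theta^\mu$ with
$\mu\leq\lambda$ and $\ell(u')+\ell(v')\leq|\lambda-\mu|$. Write
$h=\sum_{u'\in W^\lambda}h_{u'}\bH_{u'^{-1}}$ with $h_{u'}\in\cH_{W_\lambda}$. Then
$$\bH_u\Theta^\lambda h=\sum_{u'}\bH_uh_{u'}\,\Theta^\lambda\bH_{u'^{-1}}.$$
Here $\bH_uh_{u'}$ involves only $\bH_v$ with $v\in uW_\lambda$, and these have
$\ell(v)\geq\ell(u)$. Right multiplication by $H_{v'}$ lowers lengths by at most
$\ell(v')$, which proves i). Only $u'=1$ contributes to the weight $\lambda$, and it
contributes $\bH_uh_1\Theta^\lambda$. This proves ii).
\end{proof}

\subsection{Bounded sums}

For $\lambda$ dominant and $N\in\mathbb Q$, let
$$\cW(\lambda,N)=\{x\in\cW\mid\lambda_x\leq\lambda,\ \ell(x)\leq N\}.$$
A subset of $\cW$ is \emph{bounded} if it lies in a finite union of such sets. In a
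bounded set, there are finitely many $x$ with given $\lambda_x$ and $u_x$. So, for
fixed $v$ and $\mu$, only finitely many of its elements satisfy (\ref{finite}) with
$(u,\lambda)=(u_x,\lambda_x)$. Let $\widehat\cH(\lambda,N)$ be the group of formal
sums $\sum c_xH_x$ with $x\in\cW(\lambda,N)$, $c_x\in R$ and
$\deg c_x+\ell(x)\leq N$.

Let $\cM_\lambda$ be the $R$-module of all formal series in the $\bH_v\Theta^\mu$
with $v\in W$ and $\mu\in Y_\lambda$, and let $\cM=\sum_\lambda\cM_\lambda$. We
extend $L_-$ to $\cM$. A family in $\cM_\lambda$ is \emph{summable} if each
coefficient is non-zero in only finitely many of its members. A map is
\emph{continuous} if each coefficient of the image is a fixed finite $R$-linear
combination of coefficients of the argument. Continuous maps commute with summation.
Since the strings in $Y_\lambda$ are finite, right multiplication by any element of
$\cH$ extends continuously to $\cM_\lambda$. Thus $\cM$ is a right $\cH$-module
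containing $\cH$. Put
$$\cM(\lambda,N)=\{m\in\cM_\lambda\mid L_-(m\bH_w)\leq N-\ell(w)
\mbox{ for all }w\in W\}.$$

\begin{proposition}\label{expansion}
Summation defines a bijection $\widehat\cH(\lambda,N)\rightarrow\cM(\lambda,N)$, and
its inverse is continuous.
\end{proposition}
\begin{proof}
The family of all $H_x$ with $x\in\cW(\lambda,N)$ is summable by Lemma
\ref{coefficients} i). We have $H_x\in\cM(\lambda_x,\ell(x))$ by Lemma \ref{degrees},
as $L_-(\bH_w)=-\ell(w)$. So the map is well defined.

For $x=u\pi^{\lambda'}w$, put $H'_x=\bH_u\Theta^{\lambda'}\bH_w$. The base change
between the $H_w$ and the $\bH_w$ is unitriangular and preserves $L$. For each $u$
and $\lambda'$, only finitely many $w$ occur in $\cW(\lambda,N)$. We may therefore
prove the proposition with $H'_x$ in place of $H_x$.

Let $\gamma_x(m)$ be the $(u,\lambda')$-coefficient of $m\bH_{w^{-1}}$. This is a
continuous function of $m$. For $m\in\cM(\lambda,N)$, we have
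$\deg\gamma_x(m)+\ell(x)\leq N$, and $\gamma_x(m)=0$ unless $x\in\cW(\lambda,N)$. In
particular, $\deg\gamma_x(H'_y)\leq\ell(y)-\ell(x)$. By Lemma \ref{coefficients} and
(\ref{trace}), we have $\gamma_x(H'_y)=\delta_{x,y}$ unless $\lambda_y>\lambda_x$.
So an expansion $m=\sum c_yH'_y$ must satisfy
\begin{equation}\label{system}
c_x=\gamma_x(m)-\sum_{\lambda_y>\lambda_x}\gamma_x(H'_y)\,c_y,
\qquad x,y\in\cW(\lambda,N).
\end{equation}
For each $x$ the sum is finite, by Lemma \ref{coefficients} i). By induction on
$|\lambda-\lambda_x|$, the system (\ref{system}) has a unique solution, this solution
is continuous in $m$, and $\deg c_x+\ell(x)\leq N$. For this solution, all $\gamma_x$
vanish on $m-\sum c_yH'_y$. It remains to show that an element $m\in\cM_\lambda$ on
which all $\gamma_x$ vanish is zero.

Suppose that $m\neq0$, and let $V=m\cH_W$. All $\gamma_x$ vanish on $V$. Among the
weights occurring in elements of $V$, choose $\mu$ with $|\mu|$ maximal. Fix $s$ and
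$m'\in V$, and let $\kappa$ be the lowest weight of $m'$ on the line
$\mu+\Z\alpha_s^\vee$, if there is one. We claim that $\kappa\geq s\mu$. If not, then
$s\kappa>\mu\geq\kappa$. Let $h\Theta^\kappa$ be the part of $m'$ of weight $\kappa$,
where $h$ is a series in the $\bH_v$. For $\kappa<\nu\leq\mu$, both $\nu$ and $s\nu$
are below $s\kappa$. So by (\ref{string}), the part of $m'H_s$ of weight $s\kappa$ is
$h\bH_s\Theta^{s\kappa}\neq0$. This contradicts the choice of $\mu$.

The claim shows that $\mu$ is dominant. It also shows that if $s\mu=\mu$, then $\mu$
is the only weight on the line $\mu+\Z\alpha_s^\vee$ occurring in $V$. Hence, on $V$,
taking the part of weight $\mu$ commutes with right multiplication by $\cH_{W_\mu}$.
Let $m'\in V$, $u\in W^\mu$ and $v\in W_\mu$. By (\ref{trace}), the
$(uv,\mu)$-coefficient of $m'$ is then the $(u,\mu)$-coefficient of $m'\bH_{v^{-1}}$,
which is $\gamma_{u\pi^\mu v}(m')=0$. So $\mu$ does not occur in $V$, a contradiction.
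\end{proof}

From now on we identify $\widehat\cH(\lambda,N)$ with $\cM(\lambda,N)$. Bounded sets
satisfy the support condition of H\'ebert and Muthiah \cite{HM}, who show that the
product extends to their completion. We include a direct proof of the form that we
need.

\begin{lemma}\label{factor}
The family of all $H_xH_y$ with $x\in\cW(\lambda,N)$ and $y\in\cW(\lambda',N')$ is
summable in $\cM(\lambda+\lambda',N+N')$. For each $z$, only finitely many of these
pairs have $b_{xy}^z\neq0$.
\end{lemma}
\begin{proof}
Suppose that the $(v,\mu)$-coefficient of $H_xH_y$ is non-zero. Then some
$(v',\nu)$-coefficient of $H_y$ and the $(v,\mu-\nu)$-coefficient of $H_x\bH_{v'}$ are
both non-zero. As $\mu-\lambda\leq\nu\leq\lambda'$, there are finitely many choices of
$\nu$. Lemma \ref{coefficients} i) then leaves finitely many $x$. Lemma \ref{degrees}
gives $|\mu-\nu|-\ell(v)\leq N-\ell(v')$, which leaves finitely many $v'$. Finally,
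Lemma \ref{coefficients} i) leaves finitely many $y$. The second claim follows by
the continuity in Proposition \ref{expansion}.
\end{proof}

Termwise multiplication therefore gives products
$$\widehat\cH(\lambda,N)\times\widehat\cH(\lambda',N')\rightarrow
\widehat\cH(\lambda+\lambda',N+N').$$
In the same way, the integral sums with bounded support form associative algebras
$\widehat{\Z\cW}$ and $\widehat\cH_{q=0}$. The first consists of sums of elements of
$\cW$, multiplied by $\star$. The second consists of sums of the $T_x$, with structure
constants $c_{xy}^z(0)$. We define $\widehat G(D)$ and $\widehat S_0(D)$ as the
algebras of integral sums $\sum a_Ae_A$ for which the union of the $A$ with
$a_A\neq0$ is bounded.

\section{A coinduced bimodule}\label{iota}

The purpose of this section is to construct a homomorphism from $\cH$ to its
completion which sends $H_s$ to $-\bH_s$ and does not increase $L$. It comes from a
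left action of $\cH$ on $\cM$.

The algebra $\cH$ is a free left $R[Y^+]$-module on the $H_w$. Write $m\in\cM$ as
$m=\sum_w\eps(w)\bH_wm_w$, where each $m_w$ is a series in the $\Theta^\mu$. Let
$\phi_m$ be the left $R[Y^+]$-linear map on $\cH$ with $\phi_m(H_{w^{-1}})=m_w$. We
define $h\cdot m$, for $h\in\cH$, by
$$\phi_{h\cdot m}(h')=\phi_m(h'h).$$
This is a left action. If $h\in\cH_{\leq\lambda'}$, then $m\mapsto h\cdot m$ is a
continuous map $\cM_\lambda\rightarrow\cM_{\lambda+\lambda'}$.

\begin{lemma}\label{bimodule}
The left action commutes with right multiplication by $\cH$.
\end{lemma}
\begin{proof}
This is clear for right multiplication by $\Theta^\mu$. For $H_s$, it suffices to
prove that
\begin{equation}\label{right}
\phi_{mH_s}(h)=-s\big(\phi_m(\bH_sh)\big)+\xi\,\partial_s\phi_m(h)
\end{equation}
for all $h\in\cH$, since the right hand side commutes with replacing $\phi_m$ by a
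right translate.

By (\ref{Bernstein}),
$mH_s=\sum_w\eps(w)\bH_w(H_s\,s(m_w)+\xi\,\partial_sm_w)$. Let $\chi=1$ if $ws>w$, and
$\chi=0$ otherwise. Then
$$\bH_wH_s=\bH_{ws}+\chi\xi\bH_w,\qquad
\bH_sH_{w^{-1}}=H_{sw^{-1}}-\chi\xi H_{w^{-1}}.$$
So for $h=H_{w^{-1}}$, both sides of (\ref{right}) equal
$-s(m_{ws})+\chi\xi\,s(m_w)+\xi\,\partial_sm_w$.

It remains to check that the right hand side $\phi'(h)$ of (\ref{right}) is left
$R[Y^+]$-linear. Let $p\in R[Y^+]$. By (\ref{Bernstein}),
$\bH_sp=s(p)\bH_s+\xi p'$, where
$$p'=\partial_sp-p+s(p)=\Theta^{-\alpha_s^\vee}\partial_sp
\quad\mbox{and}\quad s(p')=\partial_sp.$$
Using the rule $\partial_s(pp'')=p\,\partial_sp''+(\partial_sp)\,s(p'')$, we obtain
\begin{align*}
\phi'(ph)={}&-p\,s\big(\phi_m(\bH_sh)\big)-\xi(\partial_sp)\,s\big(\phi_m(h)\big)\\
&+\xi p\,\partial_s\phi_m(h)+\xi(\partial_sp)\,s\big(\phi_m(h)\big)=p\,\phi'(h).
\qedhere
\end{align*}
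\end{proof}

Define $\iota:\cH\rightarrow\cM$ by $\iota(h)=h\cdot1$. By the lemma,
$h\cdot h'=\iota(h)h'$ for $h'\in\cH$. Explicitly, write
$H_{v^{-1}}h=\sum_wp_{v,w}(h)H_{w^{-1}}$ with $p_{v,w}(h)\in R[Y^+]$. Then
\begin{equation}\label{explicit}
\iota(h)\bH_w=\sum_{v\in W}\eps(v)\eps(w)\,\bH_v\,p_{v,w}(h).
\end{equation}
Taking $w=1$ gives $\iota(1)=1$ and $\iota(H_s)=-\bH_s=\xi-H_s$.

\begin{theorem}\label{homomorphism}
We have $\iota(H_x)=\sum_zr_{z,x}H_z\in\widehat\cH(\lambda_x,\ell(x))$, and the
following hold.
\begin{itemize}
\item[i)] $r_{x,x}=\eps(x)$, and if $z\neq x$ and $r_{z,x}\neq0$, then
$\ell(z)\leq\ell(x)-1$.
\item[ii)] For fixed $z$, only finitely many $x$ in a bounded set have
$r_{z,x}\neq0$.
\item[iii)] $\iota(H_xH_y)=\iota(H_x)\iota(H_y)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\xi^k\Theta^\mu$ be a term of $p_{v,w}(H_x)$. Then $\mu\in Y_{\lambda_x}$, and
Lemma \ref{degrees} gives $k+|\mu|+\ell(w)\leq\ell(v)+\ell(x)$. By (\ref{explicit}),
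this says that $L_-(\iota(H_x)\bH_w)\leq\ell(x)-\ell(w)$. Hence
$\iota(H_x)\in\cM(\lambda_x,\ell(x))$, and Proposition \ref{expansion} gives the
expansion.

We prove i). Modulo $\xi$, the algebra $\cH$ is the ordinary monoid algebra of $\cW$,
and $H_x$ is $x$. If $x=v\pi^\mu$, then (\ref{explicit}) shows that
$\iota(H_x)\equiv\eps(v)v\pi^\mu=\eps(x)H_x$. By the continuity in Proposition
\ref{expansion}, we get $r_{z,x}\equiv\eps(x)\delta_{z,x}$ modulo $\xi$. Now i) follows
from $\deg r_{z,x}\leq\ell(x)-\ell(z)$.

For ii), suppose that the $(v,\mu)$-coefficient of $\iota(H_x)$ is non-zero. Then
$\Theta^\mu H_1$ occurs in $H_{v^{-1}}H_x$, and so $\mu\leq\lambda_x$. By Theorem
\ref{known} iii), this product is a combination of elements $H_y$ with $y=v'x$ and
$\ell(v')\leq\ell(v)$. For such $y$ we have $\lambda_y=\lambda_x$ and
$\ell(u_x)\leq\ell(v)+\ell(u_y)$. Since $H_y\in\bH_{u_y}\Theta^{\lambda_x}\cH_W$, the
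inequality (\ref{key}) shows that $\Theta^\mu H_1$ can occur in $H_y$ only if
$\ell(u_y)\leq|\lambda_x-\mu|$. Thus $x$ satisfies (\ref{finite}). So the
$\iota(H_x)$ with $x\in\cW(\lambda,N)$ form a summable family, and ii) follows from
Proposition \ref{expansion}.

Finally, both actions on $\cM$ are continuous, and so
\begin{align*}
\iota(H_xH_y)=H_x\cdot\iota(H_y)&=\sum_{y'}r_{y',y}\,(H_x\cdot H_{y'})\\
&=\sum_{y'}r_{y',y}\,\iota(H_x)H_{y'}
=\sum_{x',y'}r_{x',x}r_{y',y}\,H_{x'}H_{y'}.
\end{align*}
The last sum is $\iota(H_x)\iota(H_y)$, by Lemma \ref{factor} and Proposition
\ref{expansion}.
\end{proof}

\section{A geometric realisation of the completed $0$-Schur algebra}\label{real}

We first pass to terms of top degree in Theorem \ref{homomorphism}, which gives an
isomorphism for the $0$-Hecke algebra. Theorem \ref{Main} is deduced from it.

\subsection{The $0$-Hecke algebra}

\begin{theorem}\label{hecke}
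There is an isomorphism $\psi:\widehat{\Z\cW}\rightarrow\widehat\cH_{q=0}$ with
$\psi(s)=1+T_s$, such that $\psi(x)-T_x$ is supported on
$\cW(\lambda_x,\ell(x)-1)$ for all $x\in\cW$.
\end{theorem}
\begin{proof}
For $h=\sum c_xH_x\in\widehat\cH(\lambda,N)$, put
$$\sigma_N(h)=\sum_x\big(\mbox{coefficient of $\xi^{N-\ell(x)}$ in }c_x\big)\,
\eps(x)T_x\in\widehat\cH_{q=0}.$$
By Section \ref{generic}, the only term of $H_xH_y$ of degree $\ell(x)+\ell(y)$ is
$\xi^nH_{x\star y}$, where $n=\ell(x)+\ell(y)-\ell(x\star y)$. Together with
(\ref{signed}), this gives $\sigma_{N+N'}(hh')=\sigma_N(h)\sigma_{N'}(h')$.

Define $\psi(x)=\sigma_{\ell(x)}(\iota(H_x))$. Then
$\psi(s)=\sigma_1(\xi-H_s)=1+T_s$, and the claim on supports is Theorem
\ref{homomorphism} i). By Theorem \ref{homomorphism} iii),
$$\psi(x)\psi(y)=\sigma_{\ell(x)+\ell(y)}\Big(\sum_zb_{xy}^z\,\iota(H_z)\Big)
=\sum_za_{xy}^z\,\psi(z)=\psi(x\star y).$$
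By Theorem \ref{homomorphism} ii), the map $\psi$ extends termwise to sums with
bounded support. The extension is multiplicative, since by the same statement and
Lemma \ref{factor} each coefficient in a product receives finitely many
contributions.

Identify the two groups by $x\mapsto T_x$, and write $\psi=1+\eta$. The operator
$\eta$ takes sums supported on $\cW(\lambda,N)$ to sums supported on
$\cW(\lambda,N-1)$. So $\sum_{k\geq0}(-\eta)^k$ is defined on all sums with bounded
support, and it is inverse to $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Part i) was proved in Section \ref{generic}. For ii), let $s$ and $s'$ run over the
simple reflections of $W_\ud$ and $W_\ue$. By Lemma \ref{longest}, the map
$e_A\mapsto A^+$ identifies $k_\ud\widehat G(D)k_\ue$ with
$$\{a\in\widehat{\Z\cW}\mid s\star a=a=a\star s'\mbox{ for all }s,s'\}.$$
By (\ref{invariant}), the map $e_A\mapsto T_A$ identifies
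$k_\ud\widehat S_0(D)k_\ue$ with
$$\{h\in\widehat\cH_{q=0}\mid T_sh=0=hT_{s'}\mbox{ for all }s,s'\}.$$
The first identification respects products by Proposition \ref{product}. The second
does so by Lemma \ref{schur}, as $[\ue]=1$ at $q=0$. Since $\psi(s)=1+T_s$, the
isomorphism of Theorem \ref{hecke} maps the first set onto the second. Summing over
$\ud$ and $\ue$, we obtain an isomorphism
$\psi:\widehat G(D)\rightarrow\widehat S_0(D)$. The element $\psi(A^+)$ is $T_{A^+}$
plus shorter terms, and so $\psi(e_A)$ is $e_A$ plus orbits of smaller dimension.

We prove iii). The statement on open orbits is Lemma \ref{open}. Suppose that $W$ is
finite. Then bounded sets are finite, and so the completions change nothing. The
monoid $\cW$ is the extended affine Weyl group, with its usual length function, its
Iwahori-Matsumoto basis $T_x$ and its Bruhat order $\preceq$. If $\ell(\tau)=0$, then
$\psi(\tau)=T_\tau$. Let $s$ be an affine simple reflection. The only element of
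$\cW(\lambda_s,0)$ is $1$, and so $\psi(s)=T_s+c$ for some $c\in\Z$. This element is
idempotent and $T_s^2=-T_s$, which forces $c=1$.

At $q=0$, the product $(1+T_s)T_z$ is $T_z+T_{sz}$ if $sz\succ z$, and zero otherwise.
If $sx\succ x$, the lifting property of the Bruhat order therefore gives
$$(1+T_s)\sum_{z\preceq x}T_z=\sum_{z\preceq sx}T_z.$$
By induction on the length, $\psi(x)=\sum_{z\preceq x}T_z$. For arbitrary $W$, the same
induction proves this formula for $x\in W$. In both cases, the set of all
$z\preceq A^+$ is the union of the $A'$ with $e_{A'}\subseteq\overline{e_A}$. This
completes the proof. \qed

\begin{corollary}
For all $n,r\geq1$, the affine $0$-Schur algebra is isomorphic to the generic algebra
of pairs of affine $n$-step flags in rank $r$, by the map taking an orbit to the sum
of the orbits in its closure. This map restricts to the isomorphism
$G(n,r)\rightarrow S_0(n,r)$ of \cite{JS}.
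\end{corollary}
\begin{proof}
Apply Theorem \ref{Main} to $\mathrm{GL}_r$. The restriction fixes every closed orbit.
So does the isomorphism of \cite{JS} on a set of closed orbits generating $G(n,r)$,
and hence the two maps agree.
\end{proof}

\subsection{The need for the completion}

The map $\psi$ fixes $e_A$ whenever $1\in A$, since these orbits are closed. For
infinite $W$, no isomorphism of the uncompleted algebras has this property.

\begin{proposition}\label{necessary}
Suppose that $W$ is infinite, and that $D$ contains the trivial subgroup and all the
subgroups $\{1,s\}$. Then there is no isomorphism $G(D)\rightarrow S_0(D)$ fixing every
$e_A$ with $1\in A$.
\end{proposition}
\begin{proof}
Suppose that there is one. Let $\ud$ be the trivial subgroup. The isomorphism fixes
$k_\ud$, and so it restricts to an isomorphism from the algebra of the monoid
$(\cW,\star)$ to the Hecke algebra at $q=0$. Let $\ue=\{1,s\}$, and consider the double
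cosets containing $1$ of types $(\ud,\ue)$ and $(\ue,\ud)$. Their product is $s$ in
$G(D)$ and $1+T_s$ in $S_0(D)$. So $s$ is mapped to $1+T_s$.

Let $\lambda$ be regular dominant. Then $\ell(s\pi^\lambda)=\ell(\pi^\lambda)-1$, and so
$s\star\pi^\lambda=\pi^\lambda$ for all $s$. The image $h\neq0$ of $\pi^\lambda$
therefore satisfies $T_sh=0$ for all $s$. As in (\ref{invariant}), the coefficients of
$h$ are constant on the cosets $Wx$. These cosets are infinite, whereas $h$ is a finite
sum, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} R. Abdellatif and A. H\'ebert, \emph{Completed Iwahori-Hecke algebras and
parahoric Hecke algebras for Kac-Moody groups over local fields}, arXiv:1706.03519.

\bibitem{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Iwahori-Hecke algebras
for Kac-Moody groups over local fields}, Pacific J. Math. 285 (2016), 1--61.

\bibitem{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting
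for the quantum deformation of $\mathrm{GL}_n$}, Duke Math. J. 61 (1990), 655--677.

\bibitem{BKP} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori-Hecke algebras for
$p$-adic loop groups}, Invent. Math. 204 (2016), 347--442.

\bibitem{CHL} M. A. de Cataldo, T. J. Haines and L. Li, \emph{Frobenius semisimplicity
for convolution morphisms}, arXiv:1602.00645.

\bibitem{Cr} T. Crawley, \emph{Affine $0$-Schur algebras and affine double flag
varieties}, PhD thesis, University of Bath, 2021.

\bibitem{DLM} D. Davis, I. Losev and C. Morton-Ferguson, \emph{A bar operation on the
double affine Hecke algebra}, arXiv:2609.23866.

\bibitem{De} L. Dean, \emph{The quantum Bruhat graph for $\widehat{SL}_2$ and double
affine Demazure products}, arXiv:2411.14170.

\bibitem{EK} B. Elias and H. Ko, \emph{A singular Coxeter presentation},
arXiv:2105.08563.

\bibitem{HM} A. H\'ebert and D. Muthiah, \emph{Completed Iwahori-Hecke algebra for
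Kac-Moody groups over local fields}, arXiv:2510.17559.

\bibitem{JS} B. T. Jensen and X. Su, \emph{A geometric realisation of $0$-Schur and
$0$-Hecke algebras}, arXiv:1207.6769.

\bibitem{Mu} D. Muthiah, \emph{On Iwahori-Hecke algebras for $p$-adic loop groups:
double coset basis and Bruhat order}, Amer. J. Math. 140 (2018), 221--244.

\bibitem{MP} D. Muthiah and A. Pusk\'as, \emph{Pursuing Coxeter theory for Kac-Moody
affine Hecke algebras}, arXiv:2406.14447.

\bibitem{St} J. R. Stembridge, \emph{A short derivation of the M\"obius function for the
Bruhat order}, J. Algebraic Combin. 25 (2007), 141--148.

\end{thebibliography}

\end{document}
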